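\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,mathtools,bbm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem*{assA}{Assumption A}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}

\begin{document}

\title{On computing equilibrium states from linear inequalities}
\author{Claude}
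\date{Autonomous unpublished manuscript}

\begin{abstract}
Binder, He, Li, and Zhang proved that a single algorithm computes the equilibrium state of every computable, open, topologically exact, distance-expanding map and computable H\"older continuous potential. We give a short elementary proof of their theorem. We show that the equilibrium state is the only invariant solution of an explicit list of linear inequalities, which involve only forward orbits, and we solve these by linear programming. The algorithm computes no preimage, pressure, eigenfunction, or Jacobian. The only results quoted from thermodynamic formalism are the Variational Principle and the uniqueness of the equilibrium state.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Since Turing \cite{Tu37}, a real number has been called computable when some algorithm approximates it to every prescribed accuracy. Computable Analysis carries this notion over to functions and sets (\cite{Weih00}) and to probability measures (\cite{HR09}). A convergent numerical scheme does not suffice for computability, because the algorithm must also know when to stop.

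\medskip
\noindent\textbf{Computable Analysis on dynamical systems.}
\smallskip

Galatolo, Hoyrup, and Rojas \cite{GHR11} showed that an invariant measure of a computable map is computable if it is isolated among the invariant measures in some recursively compact set. The task is thus to single out the desired measure by conditions whose failure a machine can detect. For equilibrium states, two kinds of conditions have been used.

The first prescribes the Jacobian. This was done in \cite{BBRY11} for Brolin--Lyubich measures, and by Binder, He, Li, and Zhang \cite{BHLZ23} for equilibrium states of expanding maps. In the latter case the Jacobian involves the pressure and an eigenfunction of the Ruelle operator. To compute these, \cite{BHLZ23} uses an algorithm for preimages, effective global distortion bounds, and an explicit rate of convergence obtained from a new family of cones.

The second kind is variational. Binder, He, Li, and Shi \cite[Theorem~1.1]{BHLS25} compute a unique equilibrium state as the tangent functional to the pressure. They assume that entropy is upper semicontinuous and that the pressure can be approximated effectively near the given potential. Related criteria are \cite[Lemma~6.3]{BHLZ23} and, for subshifts, \cite[Corollary~2.6]{He26}. The shortest earlier route to Theorem~\ref{t:A} below that we know combines \cite[Theorem~1.1]{BHLS25} with the pressure algorithm of \cite[Subsection~4.2]{BHLZ23}. It avoids cones. It still needs the algorithm for preimages and the effective global distortion bounds, and it adds the duality between pressure and entropy.

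We use a third kind of condition, which can be written down directly from the input.

\medskip
\noindent\textbf{Statement of main results.}
\smallskip

We work under the hypotheses of \cite{BHLZ23}. The terminology is recalled in Sections~\ref{sec:thermo} and~\ref{sec:comp}.

\begin{assA}
\quad
\begin{enumerate}
\item[(i)] The computable metric space $(X,\rho,\cS)$ is recursively compact.
\item[(ii)] The potential $\varphi\colon X\to\R$ satisfies $|\varphi(x)-\varphi(y)|\leq a_0\rho(x,y)^{v_0}$ for all $x,y\in X$, where $a_0>0$ and $v_0\in(0,1]$.
\item[(iii)] The map $T\colon X\to X$ is continuous, open, topologically exact, and distance-expanding with constants $\eta$, $\lambda$, $\xi$.
\item[(iv)] Both $T$ and $\varphi$ are computable.
\end{enumerate}
\end{assA}

\begin{thmx}[\cite{BHLZ23}]\label{t:A}
Under Assumption~A, the unique equilibrium state $\mu$ for $T$ and $\varphi$ is computable.
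\end{thmx}

Our proof rests on a characterization of $\mu$. Fix, for the whole paper, a rational number $r$ and an integer $A$ with
\begin{equation}\label{e:rA}
0<4r\leq\min\{\eta,\xi\}\qquad\text{and}\qquad A\geq\exp\bigl(a_0(4r)^{v_0}/(\lambda^{v_0}-1)\bigr).
\end{equation}
Write $S_n\varphi\coloneqq\sum_{k=0}^{n-1}\varphi\circ T^k$ and $\rho_n(x,y)\coloneqq\max_{0\leq k\leq n}\rho(T^kx,T^ky)$, and define
\[
g^s_{n,x}(z)\coloneqq e^{-S_n\varphi(x)}\max\{s-\rho_n(x,z),\,0\}.
\]
Call a triple $(n,x,y)\in\N\times X\times X$ \emph{admissible} if $\rho(x,y)<r$ and $\rho(T^nx,T^ny)<r$.

\begin{thmx}\label{t:B}
Let $X$ be compact and let Assumption~A~(ii) and~(iii) hold. A $T$-invariant Borel probability measure $\nu$ equals $\mu$ if and only if
\begin{equation}\label{e:main}
\int g^r_{n,x}\dd\nu\leq A^3\int g^{2r}_{n,y}\dd\nu\qquad\text{for all admissible }(n,x,y).
\end{equation}
\end{thmx}

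\medskip
\noindent\textbf{Strategy of the proofs.}
\smallskip

We prove Theorem~\ref{t:A} in its uniform form, which is \cite[Theorem~1.1]{BHLZ23}. As in that paper, the procedure that evaluates distances between points of $\cS$ is part of the space and is available to the algorithm.

\begin{theorem}\label{t:main}
There is one algorithm which, for every system satisfying Assumption~A, takes as input
\begin{enumerate}
\item[(i)] an algorithm producing arbitrarily fine finite nets of $X$ in $\cS$,
\item[(ii)] algorithms for $\varphi$ and $T$,
\item[(iii)] rational constants $a_0$, $v_0$, $\eta$, $\lambda$, $\xi$ as in Assumption~A, and
\item[(iv)] a number $n\in\N$,
\end{enumerate}
and returns a probability measure $\mu_n$, with rational weights on finitely many points of $\cS$, whose Wasserstein--Kantorovich distance from $\mu$ is at most $2^{-n}$.
\end{theorem}

The motivation for \eqref{e:main} is the Gibbs property: the $\mu$-measure of a small $\rho_n$-ball around $x$ is comparable to $\exp(S_n\varphi(x)-nP(T,\varphi))$. To test this property one would need the pressure and the constant of comparison. If we compare two balls with each other instead, the pressure cancels. If the two orbit segments also start close together and end close together, the constant is controlled by the local distortion bound $A$ alone. Topological exactness serves to show that these local comparisons determine $\mu$. The constants it produces appear in the proof but never in the algorithm.

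Several ingredients are classical. Comparing configurations with the same boundary, so that the normalization cancels, is the idea of the Dobrushin--Lanford--Ruelle equations and of their dynamical versions \cite{Ca76,Ru78,HaR92}. The distortion estimates of Section~\ref{sec:thermo}, the construction of invariant measures from weighted orbits, and the passage from a Gibbs bound to entropy are standard arguments; see \cite{Bo74,Bo75,Wa82,PU10}. Lemma~\ref{l:LP} is a finite-dimensional form of the principle of \cite{GHR11} recalled above. We prove each of these in the form needed. Our contribution is the system \eqref{e:main} and the observation that it replaces all the intermediate computations.

\medskip
\noindent\textbf{Structure of the paper.}
\smallskip

Section~\ref{sec:thermo} contains two elementary lemmas on expanding maps. Section~\ref{sec:comp} shows how to compute a measure determined by linear inequalities. Theorem~\ref{t:B} is proved in Subsection~\ref{ss:B}, and Theorems~\ref{t:main} and~\ref{t:A} in Subsection~\ref{ss:A}.

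\section{Preliminaries on thermodynamic formalism}\label{sec:thermo}

In this section $X$ is compact and Assumption~A~(ii) and~(iii) hold.

\subsection{Notations}
Let $\N\coloneqq\{1,2,\dots\}$. Open balls for $\rho$ and $\rho_n$ are written $B(x,s)$ and $B_n(x,s)$. An \emph{$\epsilon$-net} is a finite set $G\subseteq X$ with $X=\bigcup_{p\in G}B(p,\epsilon)$. We write $\cP(X)$ for the set of Borel probability measures and $\cM(X,T)$ for the set of invariant ones. The space $\cP(X)$ is weak$^*$ compact, and this topology is induced by the Wasserstein--Kantorovich metric
\[
W_\rho(\nu,\nu')\coloneqq\sup\Bigl\{\Bigl|\int f\dd\nu-\int f\dd\nu'\Bigr| : f\text{ is $1$-Lipschitz}\Bigr\}.
\]

\subsection{Basic concepts in ergodic theory}
An open map $T$ is \emph{distance-expanding with constants} $\eta>0$, $\lambda>1$, $\xi>0$ if, for all $x,y\in X$,
\begin{equation}\label{e:exp}
\rho(x,y)\leq2\eta\ \Longrightarrow\ \rho(Tx,Ty)\geq\lambda\rho(x,y),
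\qquad\text{and}\qquad B(Tx,\xi)\subseteq T(B(x,\eta)).
\end{equation}
It is \emph{topologically exact} if every non-empty open set is mapped onto $X$ by some iterate. The fibers of our map $T$ are therefore finite and non-empty.

The \emph{pressure} of $\varphi$ and the \emph{entropy} of $\nu\in\cM(X,T)$ are given by (see \cite[Chapters~4 and~9]{Wa82})
\[
P(T,\varphi)=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\log\sup_E\sum_{x\in E}e^{S_n\varphi(x)},
\qquad
h_\nu(T)=\sup_{\cA}\lim_{n\to\infty}\frac1n\int-\log\nu(\cA_n(x))\dd\nu(x).
\]
Here $E$ runs over the \emph{$(n,\epsilon)$-separated} sets, those whose distinct points are more than $\epsilon$ apart in $\rho_{n-1}$. The partition $\cA$ runs over the finite Borel partitions, and $\cA_n(x)$ is the element of $\bigvee_{k=0}^nT^{-k}\cA$ containing $x$. We quote two classical facts.
\begin{enumerate}
\item[(T1)] The Variational Principle \cite[Theorem~9.10]{Wa82}: $P(T,\varphi)$ is the supremum of $h_\nu(T)+\int\varphi\dd\nu$ over $\nu\in\cM(X,T)$. A measure attaining it is called an \emph{equilibrium state}.
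\item[(T2)] Under our hypotheses the equilibrium state $\mu$ is unique \cite[Chapter~5]{PU10}. The statement of Theorem~\ref{t:A} already presupposes this.
\end{enumerate}

\subsection{Inverse branches and Ruelle operators}
For an arbitrary function $u\colon X\to\R$, put $\cL u(w)\coloneqq\sum_{z\in T^{-1}(w)}e^{\varphi(z)}u(z)$. The operator $\cL$ is linear and order-preserving, and
\[
\cL^nu(w)=\sum_{z\in T^{-n}(w)}e^{S_n\varphi(z)}u(z).
\]

\begin{lemma}\label{l:local}
Let $n\geq0$ and $x,z,w,w'\in X$.
\begin{enumerate}
\item[(i)] If $\rho_n(x,z)<4r$, then $\rho_n(x,z)=\rho(T^nx,T^nz)$ and $|S_n\varphi(x)-S_n\varphi(z)|\leq\log A$.
\item[(ii)] If $\rho(T^nx,w)<4r$, then $B_n(x,4r)$ contains exactly one point of $T^{-n}(w)$.
\item[(iii)] If $\rho(w,w')<4r$, then $\cL^n\one(w)\leq A\,\cL^n\one(w')$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\rho_n(x,z)\leq2\eta$, then \eqref{e:exp} gives $\rho(T^kx,T^kz)\leq\lambda^{k-n}\rho(T^nx,T^nz)$ for $0\leq k\leq n$. This proves (i), since $a_0\sum_{j\geq1}(4r\lambda^{-j})^{v_0}\leq\log A$. It also proves uniqueness in (ii), since $B_n(x,4r)$ has $\rho_n$-diameter at most $8r\leq2\eta$.

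By \eqref{e:exp}, each point of $B(T^{k+1}x,4r)$ has a preimage in $B(T^kx,\eta)$, and by expansion this preimage lies in $B(T^kx,4r)$. Pulling $w$ back $n$ times gives existence in (ii).

By (ii), if $\rho(w,w')<4r$, then the relation $\rho_n(z,z')<4r$ is a bijection between $T^{-n}(w)$ and $T^{-n}(w')$. So (iii) follows from (i).
\end{proof}

\begin{lemma}\label{l:growth}
Let $Z_n\coloneqq\inf_{x,w\in X}\cL^n\one_{B(x,r)}(w)$. Then $Z_n>0$ for all large $n$, and
\[
\limsup_{n\to\infty}\frac1n\log Z_n\geq P(T,\varphi).
\]
\end{lemma}

\begin{proof}
Apply exactness to the balls of radius $r/2$ around the points of an $(r/2)$-net. This gives $N\in\N$ with $T^N(B(x,r))=X$ for all $x$. Hence $\cL^N\one_{B(x,r)}\geq\kappa\coloneqq e^{-N\|\varphi\|_\infty}$ for all $x$. For each $p\in X$, Lemma~\ref{l:local}~(iii) gives $\cL^n\one\geq A^{-1}\cL^n\one(p)\cdot\one_{B(p,r)}$, and therefore
\[
\cL^{n+2N}\one_{B(x,r)}\geq\kappa\,\cL^N(\cL^n\one)\geq\kappa^2A^{-1}\cL^n\one(p).
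\]
Thus $0<\cL^n\one(p)\leq A\kappa^{-2}Z_{n+2N}$.

Let $0<\epsilon<r$, let $G$ be an $(\epsilon/2)$-net, and let $E$ be $(n,\epsilon)$-separated. The balls $B_n(x,\epsilon/2)$, $x\in E$, are disjoint, and each meets $T^{-n}(G)$ by Lemma~\ref{l:local}~(i) and~(ii). So
\[
\sum_{x\in E}e^{S_n\varphi(x)}\leq A\sum_{p\in G}\cL^n\one(p)\leq A^2\kappa^{-2}\card(G)\,Z_{n+2N}.
\]
Take exponential growth rates in $n$, and then let $\epsilon\to0$.
\end{proof}

\section{Preliminaries on Computable Analysis}\label{sec:comp}

\subsection{Computable metric spaces}
A \emph{computable metric space} $(X,\rho,\cS)$ is a metric space with a dense sequence $\cS$ of \emph{ideal points} and an algorithm that approximates their mutual distances to any accuracy. It is \emph{recursively compact} if it is compact and some algorithm, given finitely many balls with ideal centers and rational radii, halts exactly when they cover $X$. In that case a search produces nets in $\cS$ of any prescribed fineness.

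A map $f$ between computable metric spaces is \emph{computable} if some algorithm approximates $f(x)$ to any accuracy, given access to ideal points approximating $x$ to any accuracy. A sequence of maps is \emph{uniformly computable} if one algorithm does this, given also the index. The metric is computable. Composition, sums, products, $\max$, and $\exp$ preserve computability, uniformly in the algorithms involved. A strict inequality between computable real numbers, if true, can be verified in finite time.

\subsection{Computability of probability measures}
An \emph{ideal measure} is a probability measure with rational weights on finitely many ideal points. A measure in $\cP(X)$ is \emph{computable} if some algorithm approximates it in $W_\rho$ by ideal measures to any accuracy. For compact $X$ we use two standard facts.
\begin{enumerate}
\item[(C1)] From an algorithm producing nets, an algorithm for $f\colon X\to\R$, and a rational $\epsilon>0$, one can compute a rational $\delta>0$ such that $\rho(x,y)<\delta$ implies $|f(x)-f(y)|<\epsilon$. This is the effective Heine theorem; see \cite[Section~2]{GHR11}.
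\item[(C2)] The $W_\rho$-distance between two given ideal measures can be computed to any accuracy \cite[Proposition~4.1.3]{HR09}. It is the value of a finite transportation problem.
\end{enumerate}

\begin{lemma}\label{l:LP}
Let $(X,\rho,\cS)$ be recursively compact, and let $f_1,f_2,\ldots\colon X\to\R$ be uniformly computable. Suppose that exactly one $\mu\in\cP(X)$ satisfies $\int f_j\dd\mu\leq0$ for all $j$. Then from $n\in\N$, an algorithm producing nets, and an algorithm for $\{f_j\}$, one can compute an ideal measure within $2^{-n}$ of $\mu$.
\end{lemma}

\begin{proof}
Given $k\in\N$, use (C1) to find ideal points $p_1,\dots,p_l$ such that for each $x\in X$ some $i$ satisfies
\[
\rho(x,p_i)<1/k\qquad\text{and}\qquad|f_j(x)-f_j(p_i)|<1/k\quad\text{for all }j\leq k.
\]
Compute rationals $q_{ij}$ within $1/k$ of $f_j(p_i)$. Let $\Pi_k$ be the set of measures $\sum_it_i\delta_{p_i}$ whose weights lie in the rational polytope
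\begin{equation}\label{e:LP}
t_i\geq0,\qquad\sum_it_i=1,\qquad\sum_it_iq_{ij}\leq2/k\quad\text{for all }j\leq k.
\end{equation}
The Borel map that sends each $x$ to the first suitable $p_i$ pushes $\mu$ to an element of $\Pi_k$ within $1/k$ of $\mu$. So every element of $\Pi_k$ lies within $\diam\Pi_k+1/k$ of $\mu$.

Each $\nu_k\in\Pi_k$ satisfies $\int f_j\dd\nu_k\leq3/k$ for $j\leq k$. Hence $\mu$ is the only possible limit point of a sequence $\nu_k\in\Pi_k$, and $\diam\Pi_k\to0$ by compactness of $\cP(X)$. Since $W_\rho$ is convex, this diameter is attained at a pair of vertices of \eqref{e:LP}. The vertices are rational and can be listed, so (C2) yields a rational $d_k$ with $\diam\Pi_k\leq d_k\leq\diam\Pi_k+1/k$. Stop at the first $k$ with $d_k+1/k\leq2^{-n}$, and return the measure given by a vertex.
\end{proof}

\section{Computable Analysis on equilibrium states}\label{sec:proof}

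\subsection{The linear inequalities}\label{ss:B}
We keep the hypotheses of Theorem~\ref{t:B}, which will follow from the next two propositions.

\begin{prop}\label{p:exists}
Some $\nu\in\cM(X,T)$ satisfies \eqref{e:main}.
\end{prop}

\begin{proof}
Let $(n,x,y)$ be admissible and put $f\coloneqq g^r_{n,x}-A^3g^{2r}_{n,y}$. We claim that
\begin{equation}\label{e:claim}
\cL^n\bigl(f\cdot\cL^k\one\bigr)(w)\leq0\qquad\text{for all }k\geq0\text{ and }w\in X.
\end{equation}
This is clear unless $T^{-n}(w)$ meets $B_n(x,r)$. In that case, by Lemma~\ref{l:local}~(i) and~(ii), it does so in a single point $z$, and $\rho(T^ny,w)<r+\rho_n(x,z)<2r$. By the same lemma, some $z'\in T^{-n}(w)$ has $\rho_n(y,z')=\rho(T^ny,w)$. Then $\rho(z,z')\leq\rho(z,x)+\rho(x,y)+\rho(y,z')<4r$. Using Lemma~\ref{l:local}~(i) and~(iii), we obtain
\begin{align*}
r-\rho_n(x,z)&\leq2r-\rho_n(y,z'),\\
e^{S_n\varphi(z)-S_n\varphi(x)}&\leq A^2e^{S_n\varphi(z')-S_n\varphi(y)},\\
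\cL^k\one(z)&\leq A\,\cL^k\one(z').
\end{align*}
The product of the left sides is $\cL^n\bigl(g^r_{n,x}\cL^k\one\bigr)(w)$. The product of the right sides is one of the non-negative terms of $A^3\cL^n\bigl(g^{2r}_{n,y}\cL^k\one\bigr)(w)$. This proves \eqref{e:claim}.

Fix $w_0\in X$ and define probability measures $\sigma_m$ and $\nu_m$ by
\[
\int u\dd\sigma_m\coloneqq\frac{\cL^mu(w_0)}{\cL^m\one(w_0)},\qquad\nu_m\coloneqq\frac1m\sum_{k=0}^{m-1}T^k_*\sigma_m.
\]
Let $\nu$ be a limit point of $\{\nu_m\}$. It is invariant, because $T_*\nu_m-\nu_m=(T_*^m\sigma_m-\sigma_m)/m$. For every $f$ as above and $0\leq k\leq m-n$, \eqref{e:claim} gives
\[
\cL^m\bigl(f\circ T^k\bigr)=\cL^{m-n-k}\cL^n\bigl(f\cdot\cL^k\one\bigr)\leq0.
\]
Hence $\int f\dd\nu_m\leq n\|f\|_\infty/m$, and so $\int f\dd\nu\leq0$.
\end{proof}

\begin{prop}\label{p:equilibrium}
Every $\nu\in\cM(X,T)$ satisfying \eqref{e:main} is an equilibrium state for $T$ and $\varphi$.
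\end{prop}

\begin{proof}
Let $n\in\N$, $x\in X$, and $Y\coloneqq B(x,r)\cap T^{-n}(T^nx)$. For $y\in Y$ the triple $(n,x,y)$ is admissible. Since
\[
g^r_{n,x}\geq\tfrac r2\,e^{-S_n\varphi(x)}\one_{B_n(x,r/2)}
\qquad\text{and}\qquad
g^{2r}_{n,y}\leq2r\,e^{-S_n\varphi(y)}\one_{B_n(y,2r)},
\]
the inequality \eqref{e:main} yields
\[
e^{S_n\varphi(y)}\,\nu(B_n(x,r/2))\leq4A^3e^{S_n\varphi(x)}\,\nu(B_n(y,2r)).
\]
The balls $B_n(y,2r)$, $y\in Y$, are disjoint by Lemma~\ref{l:local}~(i), and $\sum_{y\in Y}e^{S_n\varphi(y)}=\cL^n\one_{B(x,r)}(T^nx)\geq Z_n$. Summing over $y\in Y$ therefore gives
\[
Z_n\,\nu(B_n(x,r/2))\leq4A^3e^{S_n\varphi(x)}.
\]
Let $\cA$ be a finite Borel partition into sets of diameter less than $r/2$. Then $\cA_n(x)\subseteq B_n(x,r/2)$. As $\nu$ is invariant, for large $n$ we get
\[
\int-\log\nu(\cA_n(x))\dd\nu(x)\geq\log Z_n-\log(4A^3)-n\int\varphi\dd\nu.
\]
Dividing by $n$ and applying Lemma~\ref{l:growth} gives $h_\nu(T)+\int\varphi\dd\nu\geq P(T,\varphi)$. By (T1), $\nu$ is an equilibrium state.
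\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
The set of invariant solutions of \eqref{e:main} is non-empty by Proposition~\ref{p:exists}. It is contained in $\{\mu\}$ by Proposition~\ref{p:equilibrium} and (T2).
\end{proof}

\subsection{Proofs of Theorems~\ref{t:main} and~\ref{t:A}}\label{ss:A}

\begin{proof}[Proof of Theorem~\ref{t:main}]
From the input constants, compute $r$ and $A$ satisfying \eqref{e:rA}. List the following functions in one sequence $\{f_j\}$:
\begin{enumerate}
\item[(a)] $\pm(u\circ T-u)$, where $u$ is a finite product of functions $\rho(s,\cdot)$ with $s\in\cS$;
\item[(b)] $g^r_{m,x}-A^3g^{2r}_{m,y}$, where $(m,x,y)$ is admissible and $x,y\in\cS$.
\end{enumerate}
Admissibility consists of two strict inequalities between computable numbers, so the triples in (b) can be enumerated. Each function is an explicit expression in $\rho$, $T$, and $\varphi$. The input therefore provides an algorithm for $\{f_j\}$.

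Let $\nu\in\cP(X)$. By the Stone--Weierstrass theorem, the constants and the products $u$ span a dense subspace of $C(X)$. So all functions in (a) have non-positive $\nu$-integral exactly when $\nu$ is invariant. For fixed $m$, the pairs $(x,y)$ with $(m,x,y)$ admissible form an open subset of $X\times X$, in which ideal pairs are dense. Both sides of \eqref{e:main} are continuous in $(x,y)$. So all functions in (b) have non-positive $\nu$-integral exactly when $\nu$ satisfies \eqref{e:main}.

By Theorem~\ref{t:B}, $\mu$ is the one and only probability measure with $\int f_j\dd\mu\leq0$ for all $j$. Lemma~\ref{l:LP} now produces $\mu_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Recursive compactness supplies an algorithm producing nets. The preceding proof uses the constants of Assumption~A only through a rational $r$ and an integer $A$ satisfying \eqref{e:rA}. Such a pair exists and can be built into the program.
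\end{proof}

\begin{thebibliography}{BBRY11}

\bibitem[BBRY11]{BBRY11}
I.~Binder, M.~Braverman, C.~Rojas, and M.~Yampolsky, Computability of Brolin--Lyubich measure, \emph{Comm. Math. Phys.} 308 (2011), 743--771.

\bibitem[BHLS25]{BHLS25}
I.~Binder, Q.~He, Z.~Li, and X.~Shi, Computable thermodynamic formalism, arXiv:2512.01259.

\bibitem[BHLZ23]{BHLZ23}
I.~Binder, Q.~He, Z.~Li, and Y.~Zhang, On computability of equilibrium states, arXiv:2311.09374.

\bibitem[Bo74]{Bo74}
R.~Bowen, Some systems with unique equilibrium states, \emph{Math. Systems Theory} 8 (1974), 193--202.

\bibitem[Bo75]{Bo75}
R.~Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem[Ca76]{Ca76}
D.~Capocaccia, A definition of Gibbs state for a compact set with $Z^\nu$ action, \emph{Comm. Math. Phys.} 48 (1976), 85--88.

\bibitem[GHR11]{GHR11}
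S.~Galatolo, M.~Hoyrup, and C.~Rojas, Dynamics and abstract computability: computing invariant measures, \emph{Discrete Contin. Dyn. Syst.} 29 (2011), 193--212.

\bibitem[HaR92]{HaR92}
N.~T.~A.~Haydn and D.~Ruelle, Equivalence of Gibbs and equilibrium states for homeomorphisms satisfying expansiveness and specification, \emph{Comm. Math. Phys.} 148 (1992), 155--167.

\bibitem[He26]{He26}
C.~E.~Hedges, Finite-core exhaustion and the failure of strict sequential-pressure approximation in coded shifts, arXiv:2609.09406.

\bibitem[HR09]{HR09}
M.~Hoyrup and C.~Rojas, Computability of probability measures and Martin-L\"of randomness over metric spaces, \emph{Inform. and Comput.} 207 (2009), 830--847.

\bibitem[PU10]{PU10}
F.~Przytycki and M.~Urba\'nski, \emph{Conformal Fractals: Ergodic Theory Methods}, Cambridge Univ. Press, 2010.

\bibitem[Ru78]{Ru78}
D.~Ruelle, \emph{Thermodynamic Formalism}, Addison-Wesley, 1978.

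\bibitem[Tu37]{Tu37}
A.~M.~Turing, On computable numbers, with an application to the Entscheidungsproblem, \emph{Proc. London Math. Soc.} (2) 42 (1937), 230--265.

\bibitem[Wa82]{Wa82}
P.~Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\bibitem[Weih00]{Weih00}
K.~Weihrauch, \emph{Computable Analysis: An Introduction}, Springer, 2000.

\end{thebibliography}

\end{document}
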